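\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frD}{{\mathfrak D}}
\newcommand{\frP}{{\mathfrak P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
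\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{K3 surfaces over $\bbQ$ with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{14J28 (primary), 11G15, 11G35, 11R37 (secondary)}

\begin{document}

\begin{abstract}
Let $X$ be a complex K3 surface with complex multiplication by a field $E$. We prove that there is a smallest number field over which $X$ has a model with trivial Galois action on its Picard group, and we compute its degree by class field theory. For $E$ tamely ramified over its real subfield, we decide exactly when the ring of integers of $E$ acts on the transcendental lattice of such a surface over $\bbQ$. We deduce that a CM field of odd prime power conductor is the CM field of a K3 surface over $\bbQ$ if and only if it has degree at most $20$ and relative class number one. In particular, CM K3 surfaces over $\bbQ$ exist with every even Picard number from $2$ to $20$. We also find an obstruction which excludes some Galois CM fields of class number one.
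\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective K3 surface over $\bbC$, with N\'eron--Severi lattice $N(X)$ and transcendental lattice $T(X)$. Zarhin \cite{Zarhin} proved that the Hodge endomorphisms of $T(X)\otimes\bbQ$ form a number field $E$. We always regard $E$ as a subfield of $\bbC$ through its action on $H^{2,0}(X)$. If $E$ is a CM field whose degree is the rank of $T(X)$, then $X$ is said to have complex multiplication (CM) by $E$. In that case its Picard number is the even integer $22-[E:\bbQ]$. If moreover the ring of integers $\cO_E$ preserves $T(X)$, then $X$ is said to have CM by $\cO_E$.

Every CM K3 surface can be defined over a number field \cite{PSS}. Taelman \cite{Taelman} showed that all CM fields of degree at most $20$ arise over $\bbC$. On the other hand, by a theorem of Orr and Skorobogatov \cite{OS}, only finitely many complex CM K3 surfaces have a model over $\bbQ$. One would like to know which surfaces, and which fields, these are. Let us call a model of $X$ over a number field \emph{split} if the absolute Galois group acts trivially on $N(X)$.

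Picard number $20$ is well understood. The Galois conjugates of $X$ were described by Shimada and Sch\"utt, see \cite{Shimada}. By work of Elkies and Sch\"utt \cite{Schuett}, the surfaces with a split model over $\bbQ$ correspond to the thirteen imaginary quadratic orders of class number one. Allowing models which are not split, the same authors \cite{ES} realised over $\bbQ$ every known imaginary quadratic field whose class group is killed by $2$.

For smaller Picard numbers, what is known over $\bbQ$ comes from examples. There are surfaces with CM by cyclotomic fields \cite{LSY}, Kummer surfaces of the CM Jacobians in \cite{vW}, and surfaces which conjecturally have CM by sextic fields \cite{CEJV}. The closest general result is due to Valloni \cite{Valloni2}. He treats surfaces with CM by $\cO_E$, under a hypothesis which rules out non-trivial automorphisms acting trivially on $N(X)$, and constructs a split model over an explicit abelian extension of $E$. Since this field contains $E$, it is never $\bbQ$.

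In this paper, we find the smallest field over which an arbitrary CM K3 surface has a split model. To $X$ we attach a finite class group $C_X$ and a subgroup $G_X\subset\Aut(E)$ (Definition \ref{def:groups}). Both are defined in terms of the lattice $T(X)$ and the action of $E$.

\begin{theorem}\label{thm:degree}
Let $X$ be a complex K3 surface with CM by $E$. There is a number field $k_X\subset\bbC$ such that $X$ has a split model over a number field $k\subset\bbC$ if and only if $k_X\subset k$. The compositum $k_XE$ is an abelian extension of $E$ with Galois group $C_X$, and
\[
[k_X:\bbQ]=\frac{[E:\bbQ]\cdot|C_X|}{|G_X|}.
\]
In particular, $X$ has a split model over $\bbQ$ if and only if $E/\bbQ$ is Galois, $G_X=\Gal(E/\bbQ)$ and $C_X=1$.
\end{theorem}

We then turn this criterion into conditions on $E$ alone. Write $F$ for the maximal totally real subfield of $E$.

\begin{theorem}\label{thm:maximal}
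Let $E$ be a CM field such that no prime above $2$ ramifies in $E/F$. Some K3 surface with CM by $\cO_E$ has a split model over $\bbQ$ if and only if the following four conditions hold.
\begin{enumerate}
\item $E/\bbQ$ is Galois, of degree at most $20$.
\item The natural map $\Cl(F)\to\Cl(E)$ is surjective.
\item Each prime of $E$ which is ramified over $F$ is totally ramified over $\bbQ$.
\item If no finite prime ramifies in $E/F$, then $[E:\bbQ]\equiv4\pmod 8$.
\end{enumerate}
\end{theorem}

For fields of odd prime power conductor, the restrictions on the order and on the model can both be dropped.

\begin{theorem}\label{thm:conductor}
Let $p$ be an odd prime and let $E\subset\bbQ(\zeta_{p^r})$ be a CM field. There is a K3 surface over $\bbQ$ with CM by $E$ if and only if $[E:\bbQ]\leq20$ and $E$ has relative class number one. The surface can then be chosen to be split and to have CM by $\cO_E$.
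\end{theorem}

This determines the possible Picard numbers.

\begin{theorem}\label{thm:picard}
For every even integer $\rho$ with $2\leq\rho\leq20$, there is a CM K3 surface over $\bbQ$ whose Picard number is $\rho$, both over $\bbQ$ and over $\Qbar$.
\end{theorem}

No cyclotomic field has degree $14$, and we know of no earlier example with $\rho=8$. Our proof is by descent and does not give equations.

We do not determine all CM fields of K3 surfaces over $\bbQ$ when arbitrary orders and models are allowed. We prove two further results in this direction. Every Galois CM field of degree $6$ or $10$ and class number one occurs (Theorem \ref{thm:sextic}). By contrast, $\bbQ(\zeta_{60})$ does not occur, although it has degree $16$ and class number one (Example \ref{eg:60}).

Section \ref{compute} contains the proof of Theorem \ref{thm:degree}, in a form which allows some Galois action on $N(X)$. Theorem \ref{thm:maximal} is proved in Section \ref{maximal}. In Section \ref{examples}, we treat particular families of fields and obtain Theorems \ref{thm:conductor} and \ref{thm:picard}. The obstruction which excludes $\bbQ(\zeta_{60})$ is the subject of Section \ref{obstruction}.

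\subsection{Notation}
The following symbols are used throughout.

\smallskip
\begin{tabular}{ll}
$E$ & a CM subfield of $\bbC$, with complex conjugation $x\mapsto\bar x$\\
$F$ & the maximal totally real subfield of $E$\\
$d$ & the degree $[E:\bbQ]$\\
$\frd$ & the different of $E/F$, generated by all $x-\bar x$ with $x\in\cO_E$\\
$\frD_F$ & the different of $F/\bbQ$\\
$t$ & the number of prime ideals dividing $\frd$\\
$h_E$, $h_F$ & the class numbers of $E$ and $F$; recall that $h_F\mid h_E$\\
$\bbA_f$, $\bbA_{L,f}$ & the finite ad\`eles of $\bbQ$ and of a number field $L$\\
$U$ & the torus over $\bbQ$ with $U(\bbQ)=\{u\in E\mid u\bar u=1\}$\\
$T(X)$ & the orthogonal complement of $N(X)$ in $H^2(X,\bbZ(1))$\\
$V(X)$ & $T(X)\otimes\bbQ$\\
$D(X)$ & the discriminant group $T(X)^\vee/T(X)$\\
$X^\sigma$ & the conjugate of $X$ by $\sigma\in\Aut(\bbC)$.
\end{tabular}
\smallskip

For a lattice $T$, we put $\widehat T=T\otimes\widehat\bbZ$. As $H^2(X,\bbZ(1))$ is unimodular, we may identify $D(X)$ with $N(X)^\vee/N(X)$. A pair of isometries of $T(X)$ and $N(X)$ extends to $H^2(X,\bbZ(1))$ precisely when the two agree on $D(X)$. The same holds over $\widehat\bbZ$.

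\section{Field of definition computations}\label{compute}

\subsection{Preliminaries}
Let $X$ have CM by $E$. The adjoint of $e\in E$ for the cup product is $\bar e$, by \cite{Zarhin}. A choice of basis therefore identifies $V(X)$ with $E$, equipped with the form
\begin{equation}\label{form}
(x,y)=\Tr_{E/\bbQ}(\alpha x\bar y)
\end{equation}
for some $\alpha\in F^\times$. By the Hodge index theorem, $\alpha$ is positive under the inclusion $F\subset\bbR$ and negative under all other real embeddings. We call such elements \emph{admissible}.

The line $H^{2,0}(X)$ is the eigenspace on which $E$ acts through its inclusion in $\bbC$. Consequently, if $X'$ also has CM by $E$, then an isometry $V(X')\to V(X)$ respects the Hodge structures if and only if it is $E$-linear.

For $\sigma\in\Aut(\bbC)$, \'etale cohomology provides an isometry
\[
\sigma_*:H^2(X,\widehat\bbZ(1))\to H^2(X^\sigma,\widehat\bbZ(1)).
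\]
It maps $N(X)$ onto $N(X^\sigma)$ and preserves ampleness. We need the following description of its transcendental part.

\begin{theorem}[Deligne, Rizov]\label{CM}
Let $X$ have CM by $E$ and let $\sigma\in\Aut(\bbC)$.
\begin{enumerate}
\item The surface $X^\sigma$ has CM by $\sigma(E)$, and $\sigma_*(ex)=\sigma(e)\sigma_*(x)$ for all $e\in E$ and $x\in V(X)\otimes\bbA_f$.
\item Suppose that $\sigma$ fixes $E$ and acts on $E^{\mathrm{ab}}$ as the Artin symbol of $s\in\bbA_{E,f}^\times$. Then there is a Hodge isometry $\eta:V(X)\to V(X^\sigma)$ such that $\sigma_*=\eta\circ(s/\bar s)$ on $V(X)\otimes\bbA_f$.
\end{enumerate}
\end{theorem}

Part (1) holds because Hodge endomorphisms of $H^2(X)$ are absolute Hodge, see \cite{DMOS} and \cite{Andre}. Part (2) is the main theorem of complex multiplication for K3 surfaces, see \cite{Rizov} and \cite{Valloni1}. The opposite normalisation of the Artin map would replace $s$ by $s^{-1}$, which makes no difference below.

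Our descent lemma rigidifies a surface by means of a $2$-form. A tangent vector plays the same role for pointed curves, compare \cite{DE}.

\begin{lemma}\label{descent}
Let $Y$ be a K3 surface over $\Qbar$ and let $k$ be a number field. Let $W$ be a group of isometries of $N(Y)$ acting faithfully on $D(Y)$. Let $\cG$ be the group of automorphisms of the $k$-scheme $Y$ which act on $N(Y)$ through $W$. If the natural map $\cG\to\Gal(\Qbar/k)$ is surjective, then $Y$ has a model over $k$ for which $\Gal(\Qbar/k)$ acts on $N(Y)$ through $W$.
\end{lemma}

\begin{proof}
The group $\cG$ acts semilinearly on the line $L=H^0(Y,\Omega^2_Y)$. Let $\mu$ be the kernel of $\cG\to\Gal(\Qbar/k)$. An element of $\mu$ which is trivial on $L$ is trivial on $T(Y)$, hence on $D(Y)$, and hence on $N(Y)$ by the hypothesis on $W$. By the Torelli theorem, it is the identity. The action of $\mu$ on $L$ is through a finite group of roots of unity, so it identifies $\mu$ with $\mu_m$ for some $m$.

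Choose a split model of $Y$ over a finite extension $k'/k$. It gives a section $\Gal(\Qbar/k')\to\cG$. Since $\mu$ acts trivially on $L^{\otimes m}$, the group $\Gal(\Qbar/k)$ acts semilinearly on $L^{\otimes m}$, and the section shows that this action is continuous. By Hilbert's Theorem 90, there is a non-zero $\omega\in L$ such that $\omega^{\otimes m}$ is invariant.

The group $\mu$ permutes the $m$th roots of $\omega^{\otimes m}$ simply transitively. Therefore, the stabiliser of $\omega$ in $\cG$ maps isomorphically onto $\Gal(\Qbar/k)$ and defines a descent datum. Enlarge $k'$ so that $\omega$ is defined over $k'$. On $\Gal(\Qbar/k')$, the datum then agrees with the one given by our model, so it is continuous. It is effective because $Y$ is projective.
\end{proof}

\subsection{The smallest field of definition}
Fix $X$ with CM by $E$ and abbreviate $T(X)$, $V(X)$, $D(X)$ to $T$, $V$, $D$. Let $W$ be a group of isometries of $N(X)$ which preserves the ample cone and acts faithfully on $D$. For $g\in\Aut(E)$, an isometry $\gamma$ of $V\otimes\bbA_f$ is called \emph{$g$-semilinear} if $\gamma(ex)=g(e)\gamma(x)$ for all $e\in E$. The $E$-linear isometries form the group $U(\bbA_f)$.

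\begin{definition}\label{def:groups}
Let $\cS_W$ be the group of semilinear isometries of $V\otimes\bbA_f$ which preserve $\widehat T$ and act on $D$ as an element of $W$. Let $G_W$ be its image in $\Aut(E)$, and put
\[
K_W=\cS_W\cap U(\bbA_f),\qquad C_W=U(\bbA_f)/U(\bbQ)K_W.
\]
When $W$ is trivial, we write $\cS_X$, $G_X$, $K_X$ and $C_X$.
\end{definition}

By Hilbert's Theorem 90, the map $s\mapsto s/\bar s$ gives surjections $\bbA_{E,f}^\times\to U(\bbA_f)$ and $E^\times\to U(\bbQ)$. Since $K_W$ is open, it presents $C_W$ as a quotient of a ray class group of $E$. Let $E_W/E$ be the corresponding abelian extension. Theorem \ref{thm:degree} is the case $W=1$ of the next result.

\begin{theorem}\label{thm:W}
There is a number field $k_W\subset\bbC$ with the following property. A number field $k\subset\bbC$ contains $k_W$ if and only if $X$ has a model over $k$ whose Galois action on $N(X)$ is through $W$. Moreover,
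\[
k_WE=E_W\qquad\text{and}\qquad[k_W:\bbQ]=d\,|C_W|/|G_W|.
\]
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group of those $\sigma\in\Aut(\bbC)$ for which there is an isomorphism $f:X\to X^\sigma$ such that $f^*\sigma_*$ acts on $N(X)$ through $W$. We claim that
\begin{equation}\label{criterion}
\sigma\in\Gamma\iff\psi\sigma_*\in\cS_W\text{ for some Hodge isometry }\psi:V(X^\sigma)\to V.
\end{equation}
The existence of a Hodge isometry $\psi$ forces $\sigma(E)=E$, and then $\psi\sigma_*$ is $\sigma|_E$-semilinear by Theorem \ref{CM}(1). So if $\sigma\in\Gamma$, we can take $\psi=f^*$.

Conversely, suppose that $\psi\sigma_*$ lies in $\cS_W$ and acts on $D$ as $w\in W$. Then $\psi\sigma_*\oplus w$ preserves $H^2(X,\widehat\bbZ(1))$. Hence $\psi\oplus w\sigma_*^{-1}$ is a Hodge isometry $H^2(X^\sigma,\bbZ(1))\to H^2(X,\bbZ(1))$. It takes ample classes to ample classes, so by the Torelli theorem it is induced by an isomorphism. This proves \eqref{criterion}.

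Next let $\sigma\in\Aut(\bbC/E)$, and let $s$ and $\eta$ be as in Theorem \ref{CM}(2). The Hodge isometries $V(X^\sigma)\to V$ are the elements of $U(\bbQ)\eta^{-1}$. By \eqref{criterion}, $\sigma$ lies in $\Gamma$ if and only if $s/\bar s\in U(\bbQ)K_W$. Thus,
\begin{equation}\label{overE}
\Gamma\cap\Aut(\bbC/E)=\Aut(\bbC/E_W).
\end{equation}

By \eqref{criterion}, restriction to $E$ maps $\Gamma$ into $G_W$. We show that this map is onto. Let $\gamma\in\cS_W$ be $g$-semilinear and extend $g$ to $\sigma\in\Aut(\bbC)$. Then $\sigma_*\gamma^{-1}$ is an $E$-linear isometry $V\otimes\bbA_f\to V(X^\sigma)\otimes\bbA_f$. So the ratio of the admissible elements describing $V$ and $V(X^\sigma)$ is a local norm from $E$ at every finite place. It is also totally positive. The Hasse norm theorem yields an $E$-linear isometry $\psi:V(X^\sigma)\to V$.

Put $u=\psi\sigma_*\gamma^{-1}\in U(\bbA_f)$. By Theorem \ref{CM}(2) applied to $X^\sigma$, there is $\tau\in\Aut(\bbC/E)$ with $\tau_*=\eta\circ u^{-1}$ for a Hodge isometry $\eta$. Then
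\[
\psi\eta^{-1}(\tau\sigma)_*=u^{-1}\psi\sigma_*=\gamma.
\]
Hence $\tau\sigma$ is an element of $\Gamma$ restricting to $g$.

Together with \eqref{overE}, this shows that $\Gamma=\Aut(\bbC/k_W)$ for a number field $k_W$ with $k_WE=E_W$ and $[E_W:k_W]=|G_W|$. The degree formula follows.

If $X$ has a model over $k$ with Galois action through $W$, then $\Aut(\bbC/k)\subset\Gamma$, and so $k_W\subset k$. For the converse, write $X=Y\times_\Qbar\bbC$. A K3 surface has no non-zero vector fields, so every isomorphism $X\to X^\sigma$ is defined over $\Qbar$. Therefore, Lemma \ref{descent} applies to $Y$ whenever $k_W\subset k$.
\end{proof}

\section{Complex multiplication by the maximal order}\label{maximal}

\subsection{Class groups and ideal lattices}
Consider the following subgroups of $U(\bbA_f)$:
\[
K_0=\{s/\bar s\mid s\in\widehat\cO_E^\times\}\ \subset\ K_{\max}=U(\bbA_f)\cap\widehat\cO_E^\times.
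\]

\begin{lemma}\label{classes}
\leavevmode
\begin{enumerate}
\item $U(\bbA_f)/U(\bbQ)K_0$ is isomorphic to the cokernel of $\Cl(F)\to\Cl(E)$.
\item If this cokernel is trivial, then $t\leq1$.
\item Every element of $K_0$ is congruent to $1$ modulo $\frd$.
\item If $\frd$ is coprime to $2$, then $K_{\max}=K_0\times\{\pm1\}^t$, with one sign at each ramified prime. In this case, $K_0=\{u\in K_{\max}\mid u\equiv1\bmod\frd\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surjection $s\mapsto s/\bar s$ has kernel $\bbA_{F,f}^\times$. The preimage of $U(\bbQ)K_0$ is therefore $E^\times\bbA_{F,f}^\times\widehat\cO_E^\times$, which gives (1).

The id\`ele $s/\bar s$ is a unit precisely when the ideal of $s$ is fixed by conjugation. So $K_{\max}/K_0$ is the group of such ideals modulo those coming from $F$. This is $(\bbZ/2)^t$, generated by the ramified primes. If $U(\bbA_f)=U(\bbQ)K_0$, then $U(\bbQ)\cap K_{\max}$ surjects onto this quotient. But $U(\bbQ)\cap K_{\max}$ is the group of roots of unity in $E$, which is cyclic. This gives (2).

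Part (3) follows from $s-\bar s\in\frd\widehat\cO_E$. For (4), note that at a tamely ramified prime there is a uniformiser $\pi$ with $\pi/\bar\pi=-1$, and that $-1\not\equiv1\pmod\pi$.
\end{proof}

For a fractional ideal $\fra$ of $E$ and $\alpha\in F^\times$, let $(\fra,\alpha)$ denote $\fra$ with the form \eqref{form}. If $X$ has CM by $\cO_E$, then $T(X)$ is such a lattice. For $T=(\fra,\alpha)$, we have
\begin{equation}\label{dual}
T^\vee=\frc^{-1}T,\qquad\text{where }\frc=\frb\frd\text{ and }\frb=\alpha\Nm_{E/F}(\fra)\frD_F.
\end{equation}
We call $T$ \emph{normalised} if $\frb=\cO_F$. A normalised lattice is even, since $(x,x)=2\Tr_{F/\bbQ}(\alpha x\bar x)$ and $\alpha x\bar x\in\frD_F^{-1}$. Its discriminant group is isomorphic to $\cO_E/\frd$.

The next lemma belongs to Bayer-Fluckiger's theory of ideal lattices \cite{Bayer}. We include a proof.

\begin{lemma}\label{exists}
Suppose that $t\geq1$ or that $d\equiv4\pmod8$. Then there is a normalised lattice $(\fra,\alpha)$ with $\alpha$ admissible.
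\end{lemma}

\begin{proof}
Let $\alpha_0\in F^\times$. A normalised lattice $(\fra,\alpha)$ with $\alpha/\alpha_0$ totally positive exists if and only if the narrow ideal class of $\alpha_0\frD_F$ is a norm from $E$. If $t\geq1$, then every narrow class is a norm, by class field theory, and we are done.

If $t=0$, then the norms form the kernel of the Artin map to $\Gal(E/F)=\{\pm1\}$. The Artin symbol of $\alpha_0\cO_F$ is the product of the signs of $\alpha_0$. Let $r$ be the number of real places at which $\alpha_0$ is positive. It follows that the lattice exists for all $\alpha_0$ with $r$ of one parity, and for no others. When it exists, it is even and unimodular of signature $(2r,d-2r)$, so $4r\equiv d\pmod8$. As $d\equiv4\pmod8$, the permitted parity is odd. In particular, $r=1$ is permitted.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maximal}}
In this subsection, $\frd$ is coprime to $2$. It is therefore the product of the $t$ ramified primes of $E$.

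\begin{proposition}\label{necessary}
If a K3 surface $X$ with CM by $\cO_E$ has a split model over $\bbQ$, then conditions (1)--(4) of Theorem \ref{thm:maximal} hold.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:degree}, $E/\bbQ$ is Galois, $G_X=\Gal(E/\bbQ)$ and $C_X=1$. Since $X$ is projective and $d$ is even, we have $d\leq20$. This is condition (1).

Define $\frb$ and $\frc$ by \eqref{dual}, so that $D(X)\cong\cO_E/\frc$. For every $g\in\Gal(E/\bbQ)$, the identity map of $D(X)$ is $g$-semilinear. Hence
\begin{equation}\label{congruence}
g(x)\equiv x\pmod\frc\qquad\text{for all }x\in\cO_E.
\end{equation}
Taking $g$ to be complex conjugation shows that $\frc\mid\frd$. On the other hand, $\frc=\frb\frd$ is integral, $\frd$ is squarefree, and $\frb\cO_E$ has even valuation at each prime dividing $\frd$. So $\frb$ is integral, and $\frc=\frd$.

Now \eqref{congruence} says that the inertia group of each prime dividing $\frd$ is the whole of $\Gal(E/\bbQ)$. This is condition (3). Lemma \ref{classes}(4) gives $K_X=K_0$, so condition (2) follows from $C_X=1$ and Lemma \ref{classes}(1). Finally, if $t=0$ then $T(X)$ is even and unimodular of signature $(2,d-2)$, which gives condition (4).
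\end{proof}

\begin{proposition}\label{sufficient}
If conditions (1)--(4) of Theorem \ref{thm:maximal} hold, then there is a K3 surface $X$ with CM by $\cO_E$ and $D(X)\cong\cO_E/\frd$ which has a split model over $\bbQ$.
\end{proposition}

\begin{proof}
Let $T=(\fra,\alpha)$ be as in Lemma \ref{exists}. It is even, of signature $(2,d-2)$. By Lemma \ref{classes}(2) and condition (3), its discriminant group $D$ is trivial or of odd prime order $p$. So $D$ has fewer than $22-d$ generators, and Corollary 1.12.3 of \cite{Nikulin} gives a primitive embedding of $T$ in the even unimodular lattice of signature $(3,19)$.

Let $\omega\in T\otimes\bbC$ span the line on which $E$ acts through its inclusion in $\bbC$. Then $(\omega,\omega)=0$, and $(\omega,\bar\omega)>0$ because $\alpha$ is admissible. By the surjectivity of the period map, $\omega$ is the period of a K3 surface $X$. This surface is projective, since $T^\perp$ contains a vector of positive square. The smallest rational subspace whose complexification contains $\omega$ is stable under $E$, so it is $T\otimes\bbQ$. Thus $T(X)=T$, and $X$ has CM by $\cO_E$.

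We have $K_0\subset K_X$ by Lemma \ref{classes}(3), so condition (2) gives $C_X=1$. By Theorem \ref{thm:degree}, it remains to show that every $g\in\Gal(E/\bbQ)$ lies in $G_X$.

Choose a generator of $\widehat T$ over $\widehat\cO_E$. This identifies $\widehat T$ with $\widehat\cO_E$, with form $\Tr(\beta x\bar y)$, where $\beta\in\bbA_{F,f}^\times$ generates $\frD_F^{-1}$. Since $g$ commutes with complex conjugation, the $g$-semilinear map $x\mapsto u\,g(x)$ is an isometry of $\widehat T$ as soon as $u\in\widehat\cO_E^\times$ satisfies
\begin{equation}\label{normeq}
u\bar u=g(\beta)/\beta.
\end{equation}
The right-hand side is a unit, so \eqref{normeq} can be solved at all places which are unramified in $E/F$. If $t=0$, this finishes the proof.

Otherwise, let $\frP$ be the ramified prime and let $\pi$ be a uniformiser at $\frP$. Then $\beta_\frP$ is a unit times $\pi^{2j}$ for some $j\in\bbZ$. By condition (3), $g$ fixes $\frP$ and the residue field is $\bbF_p$. Therefore,
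\[
g(\beta)/\beta\equiv(g(\pi)/\pi)^{2j}\pmod\frP.
\]
By Hensel's lemma, $g(\beta)/\beta$ is a square in the completion of $F$, so \eqref{normeq} can be solved at $\frP$ as well. The resulting isometry acts on $D\cong\bbZ/p$ as $\pm1$. After changing the sign of $u_\frP$ if necessary, it lies in $\cS_X$.
\end{proof}

Propositions \ref{necessary} and \ref{sufficient} together prove Theorem \ref{thm:maximal}.

\section{Special cases and examples}\label{examples}

We begin with a constraint which holds for all models over $\bbQ$, whether split or not.

\begin{lemma}\label{anymodel}
If some K3 surface over $\bbQ$ has CM by $E$, then $E/\bbQ$ is Galois and $U(\bbA_f)=U(\bbQ)K_{\max}$.
\end{lemma}

\begin{proof}
Let $X$ be the base change to $\bbC$. The model identifies $X^\sigma$ with $X$ for every $\sigma\in\Aut(\bbC)$, so $\sigma(E)=E$ by Theorem \ref{CM}(1). If $\sigma$ fixes $E$, then $\sigma_*$ is an element of $U(\bbA_f)$ preserving $\widehat T(X)$, so it lies in $K_{\max}$. By Theorem \ref{CM}(2), these elements meet every coset of $U(\bbQ)$.
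\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conductor}]
The prime $p$ is totally ramified in $E$, and no other prime ramifies. So $\frd=\frP$ is the prime above $p$, and $K_{\max}=\pm K_0$ by Lemma \ref{classes}(4). If a K3 surface over $\bbQ$ has CM by $E$, then Lemmas \ref{anymodel} and \ref{classes}(1) show that $\Cl(F)\to\Cl(E)$ is surjective. Since $h_F\mid h_E$, we get $h_E=h_F$. As before, $d\leq20$.

Conversely, suppose that $h_E=h_F$ and $d\leq20$. By Proposition \ref{sufficient}, it suffices to show that $\Cl(F)\to\Cl(E)$ is injective. Let $\frb$ be an ideal of $F$ with $\frb\cO_E=x\cO_E$. Then $x/\bar x\in U(\bbQ)\cap K_0$ is a root of unity congruent to $1$ modulo $\frP$. Its order is a power of $p$, hence odd, so $x/\bar x=\xi^2=\xi/\bar\xi$ for a root of unity $\xi\in E$. Now $x/\xi$ lies in $F$ and generates $\frb$.
\end{proof}

\begin{example}
The cyclotomic fields of degree at most $20$ have class number one, by Theorem 11.1 of \cite{Washington}. Those which satisfy the hypothesis and the four conditions of Theorem \ref{thm:maximal} have conductors
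\[
3,\ 5,\ 7,\ 9,\ 11,\ 13,\ 17,\ 19,\ 25,\ 27\qquad\text{and}\qquad12,\ 21,\ 28,\ 33,\ 36,\ 44.
\]
These are exactly the CM fields of the sixteen surfaces of Vorontsov and Kond\=o studied in \cite{LSY}.
\end{example}

In the next two examples, $E$ has odd prime power conductor and its only roots of unity are $\pm1$. For a unit $\varepsilon$, the root of unity $\varepsilon/\bar\varepsilon$ is $1$ modulo $\frP$, so $\varepsilon$ is real. The class number formula (Theorem 4.17 of \cite{Washington}) therefore reads
\begin{equation}\label{classformula}
h_E/h_F=2\prod_{\chi}\bigl(-\tfrac12B_{1,\chi}\bigr),
\end{equation}
where $\chi$ runs over the odd characters of $\Gal(E/\bbQ)$. For $\chi$ of conductor $f$, we have $B_{1,\chi}=f^{-1}\sum_{a=1}^fa\chi(a)$.

\begin{example}\label{eg:43}
Let $E\subset\bbQ(\zeta_{43})$ be the field of degree $14$ fixed by $H=\{1,6,36\}$. An odd character $\chi$ is determined by the seventh root of unity $\zeta=\chi(9)$. The least positive residues in the coset $9^jH$ add up to $43s_j$, where
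\[
(s_0,\dots,s_6)=(1,1,2,2,2,1,1).
\]
Those in $-9^jH$ add up to $43(3-s_j)$. Hence
\[
B_{1,\chi}=\sum_{j=0}^6(2s_j-3)\zeta^j=
\begin{cases}-1&\text{if }\zeta=1,\\ 2\zeta^2(1+\zeta+\zeta^2)&\text{if }\zeta\neq1.\end{cases}
\]
For $\zeta\neq1$, the element $1+\zeta+\zeta^2$ is a cyclotomic unit. So \eqref{classformula} gives $h_E=h_F$. We obtain a split CM K3 surface over $\bbQ$ with Picard number $8$ and discriminant group $\bbZ/43$.

The subfield of degree $14$ in $\bbQ(\zeta_{49})$ behaves in the same way. Here $H=\{1,18,30\}$, the cosets $8^jH$ give $(s_j)=(1,2,1,1,2,1,2)$, and $B_{1,\chi}=2\zeta^4(1+\zeta^2+\zeta^4)$ for $\zeta=\chi(8)\neq1$. This yields a second surface with Picard number $8$, whose discriminant group is $\bbZ/7$.
\end{example}

\begin{example}\label{eg:41}
Let $E\subset\bbQ(\zeta_{41})$ be the field of degree $8$ fixed by $H=\{1,10,16,18,37\}$. For odd $\chi$, the value $\zeta=\chi(3)$ is a primitive eighth root of unity. The cosets $H$, $3H$, $9H$, $27H$ have sums $82$, $82$, $82$, $123$. Hence $B_{1,\chi}=-1-\zeta-\zeta^2+\zeta^3$, which has norm $8$. By \eqref{classformula}, $h_E/h_F=2\cdot8/2^4=1$.
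\end{example}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
The cyclotomic fields of conductors $3$, $5$, $7$, $11$, $13$, $17$, $19$, $25$ have class number one and degrees $2$, $4$, $6$, $10$, $12$, $16$, $18$, $20$. Examples \ref{eg:41} and \ref{eg:43} supply the degrees $8$ and $14$. Apply Theorem \ref{thm:conductor} to the field of degree $22-\rho$.
\end{proof}

Further fields can be reached by taking a non-trivial group $W$ in Theorem \ref{thm:W}. In the following result, primes above $2$ are allowed to ramify.

\begin{theorem}\label{thm:sextic}
Let $E$ be a Galois CM field of degree $6$ or $10$ such that $\Cl(F)\to\Cl(E)$ is surjective. Then some K3 surface over $\bbQ$ has CM by $\cO_E$.
\end{theorem}

\begin{proof}
Complex conjugation $c$ is central, so $\Gal(E/\bbQ)=\langle c\rangle\times A$, with $A$ of odd prime order $n=d/2$. Let $M$ be the imaginary quadratic field fixed by $A$. If $p$ ramifies in $M$, then every prime above $p$ ramifies in $E/F$. By Lemma \ref{classes}(2), there is only one such $p$, and only one prime $\frP$ of $E$ above it. If $p$ ramifies in $F$, then it is odd and totally ramified in $E$, and Theorem \ref{thm:maximal} applies. So assume that $p$ is inert in $F$. Then $\cO_E=\cO_M\otimes\cO_F$ and $\frd=\delta\cO_E$, where $\delta$ is a square root of the discriminant of $M$.

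As $F/\bbQ$ is Galois of odd degree, Hilbert's formula for the different gives $\frD_F^{-1}=\fra_0^2$ for a Galois-stable fractional ideal $\fra_0$ of $F$. The lattice $T'=(\fra_0\cO_E,1)$ is normalised and positive definite, and $\Gal(E/\bbQ)$ acts on it by semilinear isometries. Let $D'=\delta^{-1}T'/T'$ be its discriminant group. The isometry $-c$ is trivial on $D'$, because $(y-\bar y)/\delta\in T'$ for $y\in T'$. The group $A$ acts faithfully on $D'$, because it acts faithfully on $\cO_E/\frP$.

Let $T=(\fra,\alpha)$ be as in Lemma \ref{exists}. Since both lattices are normalised, the forms on $\widehat T\cong\widehat\cO_E$ and $\widehat{T'}\cong\widehat\cO_E$ differ by a unit of $\widehat\cO_F$. This unit is $\alpha$ times a norm. Hence $\alpha$ is a local norm at each finite place not above $p$. It is negative at $n-1$ real places, and $n-1$ is even. By Hilbert reciprocity, it is also a local norm at the place above $p$. So there is an $E$-linear isometry $\widehat T\cong\widehat{T'}$. Fix one.

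Let $\mathbb H$ be the hyperbolic plane, and put
\[
N=\begin{cases}\mathbb H\oplus T'(-1)\oplus E_8(-1)&\text{if }d=6,\\ \mathbb H\oplus T'(-1)&\text{if }d=10.\end{cases}
\]
Gluing $T$ to $N$ along $D'$ gives an even unimodular lattice of signature $(3,19)$. As in Proposition \ref{sufficient}, we obtain a K3 surface $X$ with CM by $\cO_E$, with $T(X)=T$ and $N(X)=N$.

Let $A$ act on $N$ through the summand $T'(-1)$. It preserves the positive cone. The group of isometries preserving the positive cone is the semidirect product of the Weyl group and the stabiliser of the ample cone. Let $W$ be the image of $A$ in this stabiliser. The Weyl group is trivial on $D(X)=D'$, so $W$ acts on $D(X)$ exactly as $A$ does, and in particular faithfully.

The group $\cS_W$ now contains $K_0$, $A$ and $-c$. Therefore, $C_W=1$ and $G_W=\Gal(E/\bbQ)$. Theorem \ref{thm:W} gives $k_W=\bbQ$.
\end{proof}

\section{A parity obstruction to descent}\label{obstruction}

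The conditions of Lemma \ref{anymodel} hold for every Galois CM field of class number one. The signature of the transcendental lattice imposes a further condition, which applies to all orders and all models.

\begin{theorem}\label{thm:parity}
Suppose that some K3 surface over $\bbQ$ has CM by $E$ and that $4\mid d$. Then there is a prime number $p$ such that $E$ has an odd number of primes above $p$.
\end{theorem}

\begin{proof}
Let $X$ be the base change to $\bbC$, and describe $V(X)$ by an admissible element $\alpha$ as in \eqref{form}. Let $\Sigma$ be the set of finite places of $F$ at which $\alpha$ is not a local norm from $E$. The element $\alpha$ is negative at $d/2-1$ real places, so $|\Sigma|$ is odd by Hilbert reciprocity.

By Lemma \ref{anymodel}, $E/\bbQ$ is Galois. Let $g\in\Gal(E/\bbQ)$ and extend it to $\sigma\in\Aut(\bbC)$. Then $\sigma_*$ is a $g$-semilinear isometry of $V(X)\otimes\bbA_f$, so it has the form $x\mapsto u\,g(x)$ with $u\bar u=g(\alpha)/\alpha$. Hence $g(\alpha)/\alpha$ is a local norm at every finite place, and $g(\Sigma)=\Sigma$.

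It follows that $\Sigma$ contains a Galois orbit of odd size. This orbit is the set of all places of $F$ above some prime number $p$. None of these places splits in $E$, because they belong to $\Sigma$. So $E$ has an odd number of primes above $p$.
\end{proof}

\begin{example}\label{eg:60}
Let $E=\bbQ(\zeta_{60})$. Its Galois group is a non-cyclic group of order $16$, so there is an even number of primes above each unramified prime. For $p=2$, $3$, $5$, the ramification index and residue degree are $(2,4)$, $(2,4)$, $(4,2)$ respectively, so there are two primes above $p$. By Theorem \ref{thm:parity}, no K3 surface over $\bbQ$ has CM by $\bbQ(\zeta_{60})$. This may be compared with the theorem of Machida and Oguiso \cite{MO} that no automorphism of order $60$ of a complex K3 surface acts faithfully on its $2$-form.
\end{example}

\end{document}
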